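\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathrm N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\BB}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf #1 step:} #2.\par\noindent}

\begin{document}

\title[Sweeping processes on complete Hilbert manifolds]{Sweeping processes on complete Riemannian Hilbert manifolds: well-posedness under the optimal modulus of regularity}
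\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34A60; 34G25; 49J52; 58B20}
\keywords{Sweeping process; Hilbert manifold; Prox-regularity; Osgood condition}

\begin{abstract}
We prove that perturbed sweeping processes are well posed on complete Riemannian Hilbert manifolds, with no hypothesis on the curvature, the injectivity radius or the exponential map. The metric need not be differentiable and the moving sets need not be prox-regular. It is enough that the metric, the sets and the perturbation be controlled near each point by a modulus $\omega$ with $\int_0^1dr/\omega(r)=\infty$. This condition is optimal: for every other modulus, uniqueness fails in the plane and existence fails in $\ell^2$, even for a $C^{1,\omega}$ domain translated at constant speed. For smooth metrics and prox-regular sets, we also treat motions of bounded retraction with jumps.
\end{abstract}

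\maketitle

\section{Introduction}

\subsection{Earlier results in Hilbert spaces}

Let $I=[0,T]$. Given closed sets $C(t)$ and a vector field $f$, the perturbed sweeping process is the problem
\begin{equation}\label{SP}
\dot x(t)+\NN(C(t),x(t))\ni f(t,x(t)),\qquad x(t)\in C(t),\qquad x(0)=x_0,
\end{equation}
where $\NN$ is the normal cone. Moreau \cite{Mor} solved it for $f=0$ and convex subsets of a Hilbert space by his catching-up algorithm. He only needed $C$ to have bounded retraction, which is a bound on the distance from the points of $C(s)$ to $C(t)$ for $s\le t$.

Convexity was later replaced by uniform prox-regularity \cite{CG,Ben}. Perturbations and jumps are studied in \cite{ET,ANT}, and Recupero \cite{Rec} treats prox-regular sets with bounded retraction. Recent work covers motions of unbounded variation under interior conditions \cite{RS,GKV} and one-sided Lipschitz set-valued perturbations \cite{JNV}. All these results rely on the inequality $\la\xi,y-x\ra\le k|\xi|\,|y-x|^2$ for $x,y\in C(t)$ and $\xi$ normal at $x$. For less regular sets, such as subsmooth ones, existence is known under compactness hypotheses \cite{JV}.

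\subsection{The problem on manifolds and the main results}

Bernicot and Venel \cite[Theorem 1.1]{BV} proved that \eqref{SP} is well posed on a smooth complete Riemannian Hilbert manifold under the following hypotheses.
\begin{itemize}
\item On every bounded set, the injectivity and convexity radii are bounded below, and the curvature and certain derivatives of $\exp$ and $\exp^{-1}$ are bounded.
\item The sets $C(t)$ are prox-regular, uniformly on bounded sets and in $t$, and $C$ is Lipschitz for the Hausdorff distance.
\item The field $f$ is bounded, and Lipschitz in $(t,x)$.
\end{itemize}
Prox-regular subsets of manifolds had been studied before in \cite{HP}. The closest later work that we know is due to Hauswirth, Bolognani and D\"orfler \cite{HBD}. They consider a fixed set in finite dimension, allow metrics of low regularity, and obtain uniqueness for Lipschitz data and prox-regular sets. They also observe that prox-regularity does not depend on the metric.

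We remove the first hypothesis above and weaken the other two. Call a concave modulus of continuity $\omega$ an \emph{Osgood modulus} if $\int_0^1dr/\omega(r)=\infty$. Examples are $r$ and, near $0$, $r\log(1/r)$.

\begin{thm}\label{thm:A}
Let $M$ be a complete Riemannian Hilbert manifold of class $C^1$ and let $\omega$ be an Osgood modulus. Suppose that $C$ has absolutely continuous retraction and that $f$ is a Carath\'eodory field, both with at most linear growth (Assumption \ref{ass:glob}). Suppose also that, in some chart around each point of the graph of $C$, the metric is $\omega$-continuous, $f$ is one-sided $\omega$-continuous, and the normals to $C(t)$ satisfy
\begin{equation}\label{intro}
\la\xi,y-x\ra\le k(t)\,|\xi|\,|y-x|\,\omega(|y-x|),
\end{equation}
with $k$ integrable in the sense of Assumption \ref{ass:loc}. Then for every $x_0\in C(0)$, problem \eqref{SP} has a unique absolutely continuous solution on $I$, and this solution depends continuously on $x_0$.
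\end{thm}

The quantitative statement is Theorem \ref{thm:main}. No uniformity is required from one chart to another. The theorem of \cite{BV} is a special case with $\omega(r)=r$ (Corollary \ref{cor:smooth}). The sets may have zero reach, and to our knowledge the result is new even when $M$ is a Hilbert space. The class of moduli cannot be enlarged.

\begin{thm}\label{thm:B}
Let $\omega$ be a modulus which is not Osgood. There are data satisfying all the other hypotheses of Theorem \ref{thm:A} for which \eqref{SP} has infinitely many solutions in $\R^2$, and data for which it has no solution in $\ell^2$, however small $T$ is. In both cases one can take $f=0$ and either
\begin{itemize}
\item the flat metric and a $C^{1,\omega}$ domain translated at constant speed, or
\item an $\omega$-continuous metric and a half-space translated at constant speed.
\end{itemize}
\end{thm}

In particular, compactness cannot be dropped from the existence theory for subsmooth sets, even for domains of class $C^{1,\alpha}$ with $\alpha<1$. For ordinary differential equations in infinite dimension, the failure of Peano's theorem is classical (see \cite{God}), and Shkarin \cite{Shk} showed that the Osgood condition is necessary for existence. For the flat example in Theorem \ref{thm:B} we need a counterexample which is a \emph{gradient} field, and we construct one.

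A third result, Theorem \ref{thm:jump}, allows prox-regular sets to jump on any smooth complete manifold. It is the manifold counterpart of results of \cite{ET,Rec}. We do not treat set-valued perturbations or motions of unbounded retraction.

Under the hypotheses of Theorem \ref{thm:A} there may be no exponential map, and nearest points are not available. We therefore run the catching-up algorithm in a chart, with a frozen metric and approximate projections. Such projections were used for Hilbert spaces in \cite{GV}. Two trajectories are compared through a quadratic form built from the metric, as in the theory of oblique reflection \cite{LS}. This form cannot be differentiated here, so we average it over a time equal to the distance between the trajectories. The device is analogous to the approximate energies of \cite{CDS}. Regularity conditions of the type \eqref{intro} have been studied in variational analysis, see \cite{JTZ}.

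\subsection{Motivation from constrained problems}

The manifolds which motivate \cite{BV} are defined by equality constraints. Let $\Phi$ be a map between Hilbert spaces whose derivative is locally $\omega$-continuous, and is onto at each point of $\{\Phi=0\}$. Every component of $\{\Phi=0\}$ is complete, and its metric is $\omega$-continuous in the charts given by the implicit function theorem. So it is an admissible ambient space for Theorem \ref{thm:A}, although its curvature need not be defined.

Even for smooth metrics, bounds on bounded sets are a real restriction in infinite dimension. Let $(e_n)$ be the basis of $\ell^2$, and let $b\ge0$ be a bounded smooth function supported in the unit ball, with a nondegenerate maximum. The metric $\big(1+\sum_n b(2n(x-e_n))\big)|dx|^2$ is smooth and complete, and its curvature at $e_n$ is of order $n^2$.

\medskip
Section \ref{sec:def} fixes the definitions and Section \ref{sec:tech} gathers the technical lemmas. Theorem \ref{thm:A} is proved in Section \ref{sec:main}. Section \ref{sec:jump} deals with jumps, and Section \ref{sec:opt} contains the proof of Theorem \ref{thm:B}.

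\section{Preliminaries and definitions}\label{sec:def}

\begin{df}[Modulus]
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We set
$$\Omega(r):=r\,\omega(r),\qquad \JJ(a,b):=\int_a^{\max(a,b)}\frac{dr}{\omega(r)}\quad(a>0,\ b\ge0).$$
\end{df}

By concavity, $r/\omega(r)$ is nondecreasing. Hence $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$, $r\le\omega(r)/\omega(1)$ for $r\le1$, and $\Omega$ is Lipschitz on bounded intervals. We use these facts freely, together with
\begin{equation}\label{mod}
r\,\omega(s)\le\Omega(r)+\Omega(s),\qquad \JJ(a,4a)\le\frac{3a}{\omega(a)}\le\frac3{\omega(1)}\quad(0<a\le1).
\end{equation}

Throughout, $H$ is a real Hilbert space, not necessarily separable. The symbols $\la\cdot,\cdot\ra$, $|\cdot|$ and $\dist$ refer to $H$, and $B_R$ is its closed ball of centre $0$ and radius $R$.

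\begin{ass}\label{ass:M}
$M$ is a connected $C^1$ manifold modelled on $H$, whose topology is Hausdorff and regular. It carries a Riemannian metric, given in each chart by $\la v,w\ra_x=\la G(x)v,w\ra$. The operator $G(x)$ is symmetric, positive and invertible, and is norm continuous in $x$. The space $M$ is complete for the distance $d$ defined as the infimum of the lengths of curves.
\end{ass}

This assumption is in force in the whole paper. We identify points and vectors with their coordinates, and write $|v|_x$ for the Riemannian norm. A chart is \emph{normalized at $p$} if $p=0$ and $G(0)=\mathrm{Id}$. An affine change of coordinates always achieves this.

\begin{lem}\label{lem:dist}
In a chart normalized at $p$, for each $\lambda>1$ we have $\lambda^{-1}|x-y|\le d(x,y)\le\lambda|x-y|$ for $x,y$ near $p$. The distance $d$ defines the topology of $M$.
\end{lem}

\begin{proof}
By regularity, a small coordinate ball $B_{3r}$ is closed in $M$, and $\lambda^{-2}\le G\le\lambda^2$ on it. For $x,y\in B_r$ the segment gives the upper bound. A curve from $x$ to $y$ inside $B_{3r}$ has length at least $|x-y|/\lambda$. A curve from $x$ which leaves $B_{3r}$ has length at least $2r/\lambda\ge|x-y|/\lambda$. Both assertions follow.
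\end{proof}

So a curve on a compact interval is absolutely continuous for $d$ if and only if it is locally so in charts. It is then differentiable almost everywhere, and $d(x(s),x(t))\le\int_s^t|\dot x|_x$.

\begin{df}[Normals]
Let $S\subset M$ be closed and $x\in S$. The cone $\NN(S,x)$ consists of the $v\in T_xM$ such that, in a chart,
$$\la G(x)v,y-x\ra\le o(|y-x|)\qquad\text{as }y\to x,\ y\in S.$$
This does not depend on the chart. In a fixed chart, or for $S\subset H$, we call $\xi\in H$ a \emph{proximal normal} to $S$ at $x$ if $\la\xi,y-x\ra\le O(|y-x|^2)$ as $y\to x$ in $S$.
\end{df}

\begin{df}[Solution]
A solution of \eqref{SP} is an absolutely continuous curve with $x(0)=x_0$, $x(t)\in C(t)$ for all $t$, and $f(t,x(t))-\dot x(t)\in\NN(C(t),x(t))$ for almost all $t$.
\end{df}

We call $M$ \emph{smooth} if its atlas and its metric are $C^\infty$. In that case the following facts are standard \cite[Chapter VIII]{Lang}, \cite{Kli}. Geodesics are defined on $\R$, because $M$ is complete. Minimizing curves with unit speed are geodesics. For each $p$ there is $\eps>0$ such that, for $x$ near $p$, $\exp_x$ is a diffeomorphism between the open balls of radius $\eps$ in $T_xM$ and in $M$, with $d(x,\exp_xv)=|v|_x$. Finally $d^2$ is smooth near $(p,p)$, and the gradient of $d^2(\cdot,m)$ at $x$ is $-2\exp_x^{-1}m$.

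\begin{df}[Prox-regularity]
Let $M$ be smooth, $S$ closed, $x\in S$ and $|v|_x=1$. Set
$$\ell_S(x,v):=\sup\{s\ge0:\ d(\exp_x(sv),S)=s\}.$$
We say that $S$ is \emph{$\eta$-prox-regular in $U\subset M$} if, for $x\in S\cap U$, $\ell_S(x,v)>0$ implies $\ell_S(x,v)\ge\eta$.
\end{df}

By the triangle inequality, $d(\exp_x(sv),S)=s$ for all $0\le s<\ell_S(x,v)$.

\section{Technical preliminaries about normals and the comparison of curves}\label{sec:tech}

The first lemma replaces the metric projection.

\begin{lem}\label{lem:proj}
Let $S\subset H$ be closed, $y\in H$, $x\in S$ and $\delta>0$, with $|y-x|^2<\dist(y,S)^2+\delta^2$. There are $p\in S$ and a proximal normal $\zeta$ to $S$ at $p$ such that $|p-x|\le2\delta$ and $|\zeta-(y-p)|\le\delta$.
\end{lem}

\begin{proof}
We use the Borwein--Preiss principle in the following form \cite[Chapter 1, Theorem 4.2]{CLSW}. Let $F:H\to\R\cup\{+\infty\}$ be lower semicontinuous and bounded below, with $F(x)<\inf F+\delta^2$. Then there are $z,p$ with $|z-x|\le\delta$ and $|p-z|\le\delta$ such that $p$ minimizes $F+|\cdot-z|^2$.

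Take $F=|\cdot-y|^2$ on $S$ and $F=+\infty$ elsewhere. Then $p$ is a nearest point of $(y+z)/2$ in $S$, so $\zeta:=y+z-2p$ is a proximal normal at $p$.
\end{proof}

We recover a classical density property.

\begin{cor}\label{cor:dense}
If $v\in\NN(S,x)$ then, in any chart, $G(x)v$ is a norm limit of proximal normals to $S$ at points tending to $x$.
\end{cor}

\begin{proof}
Intersecting with a closed ball around $x$, we may assume that $S$ is closed in $H$. Let $\xi=G(x)v$ and $y=x+h\xi$, with $h\downarrow0$. If $c\in S$ and $|c-x|\le2h|\xi|$, then
$$|y-c|^2\ge h^2|\xi|^2-2h\la\xi,c-x\ra\ge h^2|\xi|^2-o(h^2).$$
The other points of $S$ satisfy $|y-c|\ge h|\xi|$. So Lemma \ref{lem:proj} applies with $\delta=o(h)$, and $|\zeta/h-\xi|\le3\delta/h\to0$.
\end{proof}

The usual bound on the velocity requires no regularity of the sets.

\begin{lem}\label{lem:speed}
Let $x(\cdot)$ be differentiable at an interior time $t$, with $x(t)\in C(t)$ and $v:=f(t,x(t))-\dot x(t)\in\NN(C(t),x(t))$. Then
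$$|v|_{x(t)}\le|f(t,x(t))|_{x(t)}+b,\qquad\text{where } b:=\limsup_{h\downarrow0}\frac{d(x(t-h),C(t))}h.$$
\end{lem}

\begin{proof}
Assume $b<\infty$ and use a chart normalized at $x(t)$. By Lemma \ref{lem:dist} there are $c_h\in C(t)$ with $|c_h+h\dot x(t)|\le bh+o(h)$. Since $\la v,c_h\ra\le o(h)$, we get $-\la v,\dot x(t)\ra\le b|v|$. Hence $|v|^2\le\la v,f(t,x(t))\ra+b|v|$.
\end{proof}

The next lemma takes the place of Gronwall's inequality. Its point is that $\Gamma$ need not have bounded variation.

\begin{lem}\label{lem:comp}
Let $w:[a,b]\to B_1$ be $L$-Lipschitz. Let $\Gamma(t)$ be symmetric operators with $\frac12\le\Gamma\le2$ and $\|\Gamma(t)-\Gamma(s)\|\le L\omega(|t-s|)$. Let $\eps>0$ and $0\le m\in L^1(a,b)$. Assume that $|w(a)|\le\eps$ and
$$\la\Gamma\dot w,w\ra\le m\,\Omega\big(\max(\eps,|w|)\big)\quad\text{a.e.}$$
Then
$$\JJ\big(\eps,\|w\|_\infty\big)\le\frac3{\omega(1)}+\int_a^b\big(8L+4L^2+16m(t)\big)\,dt.$$
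\end{lem}

\begin{proof}
We may assume $\|w\|_\infty>\eps$. Let $r_j=4^j\eps$, and let $N$ be the largest integer with $r_N\le\|w\|_\infty$. For $0\le j\le N$, let $t_j$ be the first time at which $|w|=r_j$. Then $t_0<\dots<t_N$.

Fix $j<N$ and write $r=r_j$. Extend $\Gamma$ by $\Gamma(b)$ after $b$, and set
$$\Gamma_r(t):=\frac1r\int_t^{t+r}\Gamma(s)\,ds,\qquad Q:=\la\Gamma_rw,w\ra.$$
We have $\frac12\le\Gamma_r\le2$, $\|\Gamma_r-\Gamma\|\le L\omega(r)$ and $\|\dot\Gamma_r\|\le L\omega(r)/r$. On $[t_j,t_{j+1}]$ we have $|w|\le4r$, so almost everywhere
$$\dot Q=\la\dot\Gamma_rw,w\ra+2\la(\Gamma_r-\Gamma)\dot w,w\ra+2\la\Gamma\dot w,w\ra\le(16L+8L^2+32m)\,r\omega(r).$$
On the other hand $Q(t_{j+1})-Q(t_j)\ge8r^2-2r^2=6r^2$. With \eqref{mod}, this gives
$$\JJ(r_j,r_{j+1})\le\frac{3r}{\omega(r)}\le\int_{t_j}^{t_{j+1}}(8L+4L^2+16m)\,dt.$$
Sum over $j$, and add $\JJ(r_N,\|w\|_\infty)\le3/\omega(1)$.
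\end{proof}

The rest of this section concerns smooth manifolds and is not needed for Theorem \ref{thm:A}. We begin with a local form of the hypomonotonicity property of \cite{HP,BV}.

\begin{prop}\label{prop:prox}
Let $M$ be smooth, let $U$ be the domain of a smooth chart around $p$, and let $\eta>0$. There are an open set $W$ with $p\in W\subset U$ and a constant $k$ with the following properties. If $S$ is $\eta$-prox-regular in $U$ and $x,y\in S\cap W$, then
\begin{equation}\label{hypo}
\la\xi,y-x\ra\le k|\xi|\,|y-x|^2
\end{equation}
for every proximal normal $\xi$ at $x$. Moreover, a unit vector $v$ belongs to $\NN(S,x)$ if and only if $\ell_S(x,v)>0$.
\end{prop}

\begin{proof}
The second derivative in $y$ of $d^2(y,m)$ equals $2G(p)$ at $(p,p)$. So it lies between two positive constants $2c$ and $2c'$ when $y,m$ are in a small coordinate ball $W'$ around $p$. Take $W\subset W'$ and $s_0\in(0,\eta)$ small. For $x\in W$, $|v|_x=1$, $0<s\le s_0$ and $y\in W'$, Taylor's formula gives
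\begin{equation}\label{taylor}
c|y-x|^2\le d^2(y,\exp_x(sv))-s^2+2s\la G(x)v,y-x\ra\le c'|y-x|^2.
\end{equation}
Suppose that $G(x)v$ is a proximal normal. For small $s$, the left inequality gives $d(y,\exp_x(sv))\ge s$ for all $y\in S$ in a fixed neighbourhood of $x$. The triangle inequality gives the same for the other $y\in S$. Thus $\ell_S(x,v)>0$, and so $\ell_S(x,v)\ge\eta$. The right inequality with $s=s_0$ now proves \eqref{hypo}, because $|G(x)v|$ is bounded below.

If $v\in\NN(S,x)$ is a unit vector, Corollary \ref{cor:dense} shows that $\xi=G(x)v$ satisfies \eqref{hypo}. Hence $\xi$ is a proximal normal, and $\ell_S(x,v)>0$. The converse follows from the right inequality in \eqref{taylor}.
\end{proof}

The Hopf--Rinow theorem fails in infinite dimension, but the continuation step of its proof survives.

\begin{lem}\label{lem:geod}
Let $M$ be smooth, $S$ nonempty and closed, $\gamma:\R\to M$ a geodesic with unit speed, and $0<r<r'$. If $d(\gamma(s),S)=s$ on $[r,r']$, then the same holds on $[0,r']$.
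\end{lem}

\begin{proof}
By continuity, it suffices to show that the identity always extends to the left of $r$. Let $y=\gamma(r)$, $e=\dot\gamma(r)$ and $m=\gamma(r+\eps)$, with $\eps>0$ small. Curves from $y$ to $S$ whose lengths tend to $r$ cross the sphere of radius $\eps$ around $y$. This gives unit vectors $e_n$ such that $y_n=\exp_y(\eps e_n)$ satisfies $d(y_n,S)\le r-\eps+o(1)$. Therefore $d(m,y_n)\ge2\eps-o(1)$.

The function $d(m,\cdot)$ is smooth near $y$, with gradient $-e$ at $y$. So there is $A$ such that, for all small $\lambda>0$ and all $n$,
$$d(m,y_n)\le d(m,\exp_y(\lambda e_n))+\eps-\lambda\le2\eps-\lambda\big(1+\la e,e_n\ra_y\big)+A\lambda^2.$$
Letting $n\to\infty$ and then $\lambda\to0$, we find $\la e,e_n\ra_y\to-1$. Hence $e_n\to-e$ in norm, and $d(\gamma(r-\eps),S)\le r-\eps$. Since $s\mapsto d(\gamma(s),S)$ is $1$-Lipschitz, it equals $s$ on $[r-\eps,r]$.
\end{proof}

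For $r\ge0$ let $S^r:=\{y:\ d(y,S)\le r\}$. As $d$ is a length distance,
\begin{equation}\label{enl}
d(y,S^r)=\max\big(d(y,S)-r,\,0\big).
\end{equation}

\begin{cor}\label{cor:enl}
Let $M$ be smooth, $y\in S^r$ and $\ell_{S^r}(y,v)>0$. There are $x\in S$ and a unit vector $v'\in T_xM$ such that $d(x,y)=r$ and $\ell_S(x,v')=r+\ell_{S^r}(y,v)$.
\end{cor}

\begin{proof}
The case $r=0$ is trivial. Otherwise let $\gamma(s)=\exp_y((s-r)v)$. By \eqref{enl}, for $s>r$ the identities $d(\gamma(s),S^r)=s-r$ and $d(\gamma(s),S)=s$ are equivalent. Apply Lemma \ref{lem:geod}, and take $x=\gamma(0)$ and $v'=\dot\gamma(0)$.
\end{proof}

\section{Sweeping process on a complete manifold}\label{sec:main}

Fix $o\in M$ and set $\varrho(x):=1+d(o,x)$. Let $\beta:I\to[1,\infty)$ be an integrable Borel function.

\begin{ass}\label{ass:glob}
(a) The sets $C(t)$ are nonempty and closed, and
$$d(x,C(t))\le\varrho(x)\int_s^t\beta\qquad\text{for }s\le t\text{ and }x\in C(s).$$
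(b) The vector $f(t,x)\in T_xM$ is strongly measurable in $t$ and continuous in $x$, and $|f(t,x)|_x\le\beta(t)\varrho(x)$.
\end{ass}

\begin{ass}\label{ass:loc}
For each $t_0\in I$ and $p\in C(t_0)$ there are a chart around $p$, a neighbourhood $J$ of $t_0$ in $I$, a constant $K$, and a function $k\ge0$ with $k\beta\in L^1(J)$, such that the following holds for almost every $t\in J$ and all $x,y$ in the chart.
\begin{itemize}
\item[(i)] $\|G(x)-G(y)\|\le K\omega(|x-y|)$.
\item[(ii)] If $x,y\in C(t)$ and $\xi$ is a proximal normal to $C(t)$ at $x$, then $\la\xi,y-x\ra\le k(t)|\xi|\,\Omega(|y-x|)$.
\item[(iii)] $\la G(x)(f(t,x)-f(t,y)),x-y\ra\le k(t)\beta(t)\,\Omega(|x-y|)$.
\end{itemize}
\end{ass}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:M}, \ref{ass:glob} and \ref{ass:loc} hold with an Osgood modulus $\omega$. For every $x_0\in C(0)$, problem \eqref{SP} has a unique solution $x$ on $I$. It satisfies
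\begin{equation}\label{speed}
|\dot x(t)|_{x(t)}\le3\beta(t)\varrho(x_0)\exp\Big(3\int_0^t\beta\Big)\quad\text{a.e.}
\end{equation}
Moreover, there are $\delta,\Lambda>0$, depending on $x_0$, such that every solution $y$ with $0<d(x_0,y(0))\le\delta$ satisfies
\begin{equation}\label{stab}
\JJ\Big(d(x_0,y(0)),\ \max_{t\in I}d(x(t),y(t))\Big)\le\Lambda.
\end{equation}
\end{thm}

Since $\omega$ is Osgood, \eqref{stab} implies continuous dependence. For $\omega(r)=r$ it reads $\max_Id(x,y)\le e^\Lambda d(x_0,y(0))$.

\begin{proof}
\step{First}{Change of time and localization}
The map $t\mapsto\int_0^t\beta$ is increasing and absolutely continuous, with a Lipschitz inverse. Take it as the new time and replace $f$ by $f/\beta$. Since $\NN$ is a cone, solutions correspond to solutions. So we may assume $\beta=1$ and $k\in L^1(J)$. We also assume $k\ge1$.

Fix $t_0\in I$ and $p\in C(t_0)$, and normalize the chart of Assumption \ref{ass:loc} at $p$. This only multiplies $K$ and $k$ by constants. Shrink the chart and increase $K\ge1$ so that, on the chart,
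\begin{equation}\label{loc1}
\tfrac12\le G\le2,\qquad\tfrac12|x-y|\le d(x,y)\le2|x-y|,\qquad|f|\le K,\qquad2\varrho\le K.
\end{equation}
Choose $R\le\frac14$ such that the chart contains $B_R$ and the metric ball of centre $p$ and radius $2R$. The set $S(t):=C(t)\cap B_R$ is closed in $H$. We take for $J$ an interval of length less than $R/(2K)$. Then
\begin{equation}\label{loc2}
\dist(x,S(t))\le K(t-s)\qquad\text{for }s\le t\text{ in }J\text{ and }x\in S(s)\cap B_{R/2}.
\end{equation}
Indeed $d(x,C(t))\le K(t-s)/2<R/4$, and any $c$ with $d(x,c)<R/4$ lies in the chart and satisfies $|c-x|\le2d(x,c)<R/2$.

Below, $A$ denotes constants which depend only on these local data.

\step{Second}{Discrete solutions}
Suppose $t_0<T$. We look for a solution starting from $p$ at time $t_0$. Choose $\bar T>0$ with $[t_0,t_0+2\bar T]\subset J$ and $12K\bar T\le R/4$. Let $J_0=[t_0,t_0+\bar T]$ and $h=\bar T/n$.

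The grid is adapted to $k$. For $1\le i\le n+1$, choose a time $t_i$ in $(t_0+(i-1)h,\,t_0+ih)$ at which (ii) holds and at which $k$ does not exceed its mean on this interval. Then $h_i:=t_{i+1}-t_i\in(0,2h)$. Extending $k$ by $0$ outside $J$, we have
\begin{equation}\label{kn}
1\le k(t_{i+1})\le k_n(t):=\frac1h\int_{t-2h}^{t+2h}k\qquad\text{for }t\in[t_i,t_{i+1}).
\end{equation}
Note that $\|k_n\|_{L^1}\le4\|k\|_{L^1}$ and that $k_n\to4k$ in $L^1$.

Start from $p_0=p=0$. Suppose that $p_i\in S(t_i)$ and $|p_i|\le6K(t_i-t_0)$, so that $|p_i|\le R/4$. Set
$$y_i:=p_i+\int_{t_i}^{t_{i+1}}f(s,p_i)\,ds.$$
By \eqref{loc2}, $\dist(y_i,S(t_{i+1}))\le2Kh_i$. Apply Lemma \ref{lem:proj} to $y_i$ and $S(t_{i+1})$ for the inner product $\la G(p_i)\cdot,\cdot\ra$. Its norm is within a factor $\sqrt2$ of $|\cdot|$, and if $\zeta$ is a proximal normal for it, then $G(p_i)\zeta$ is one for $\la\cdot,\cdot\ra$. Taking $\delta$ small enough, we obtain $p_{i+1}\in S(t_{i+1})$ and a proximal normal $\xi_i$ to $S(t_{i+1})$ at $p_{i+1}$ such that
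\begin{equation}\label{scheme}
|y_i-p_{i+1}|\le5Kh_i,\qquad\Big|\xi_i-G(p_i)\frac{y_i-p_{i+1}}{h_i}\Big|\le h.
\end{equation}
Then $|p_{i+1}-p_i|\le6Kh_i$, so the induction continues. As $p_{i+1}$ is interior to $B_R$, the vector $\xi_i$ is also a proximal normal to $C(t_{i+1})$.

For $t\in[t_i,t_{i+1})$ define
$$\bar u_n(t):=p_i,\qquad v_n(t):=\frac{y_i-p_{i+1}}{h_i},\qquad u_n(t):=\int_{t_0}^t\big(f(s,\bar u_n(s))-v_n(s)\big)\,ds.$$
Then $u_n(t_i)=p_i$ and $|v_n|\le5K$. The curve $u_n$ is $6K$-Lipschitz with values in $B_{R/4}$, and $|u_n-\bar u_n|\le12Kh$.

\step{Third}{A discrete variational inequality}
We claim that, for $s\le t$ in $J_0$ and $c\in S(s)\cap B_{R/2}$,
\begin{equation}\label{dvi}
\la G(u_n(t))v_n(t),c-u_n(t)\ra\le A\,k_n(t)\big[\Omega(|c-u_n(t)|)+h+(t-s)\big].
\end{equation}
Let $t\in[t_i,t_{i+1})$. By \eqref{loc2} there is $c'\in S(t_{i+1})$ with $|c'-c|\le K(t-s+2h)$. By (ii),
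$$\la\xi_i,c'-p_{i+1}\ra\le k(t_{i+1})|\xi_i|\,\Omega(|c'-p_{i+1}|).$$
Here $|\xi_i|\le A$, and $c'-p_{i+1}$ differs from $c-u_n(t)$ by at most $A(h+t-s)$. By \eqref{kn} and the Lipschitz continuity of $\Omega$, the quantity $\la\xi_i,c-u_n(t)\ra$ is therefore bounded by the right side of \eqref{dvi}.

Next, (i) and \eqref{scheme} give $|G(u_n(t))v_n(t)-\xi_i|\le A\omega(h)$. By \eqref{mod}, $\omega(h)|c-u_n(t)|\le\Omega(|c-u_n(t)|)+Ah$. This proves \eqref{dvi}.

\step{Fourth}{Convergence}
Let $m\ge n$ and $w=u_n-u_m$, and keep $h=\bar T/n$. The point $\bar u_m(t)$ belongs to $S(s)$ for some $s\in J_0$ with $0\le t-s\le2h$, and so does $\bar u_n(t)$ for another such $s$. Use \eqref{dvi} for $u_n$ with $c=\bar u_m(t)$, and for $u_m$ with $c=\bar u_n(t)$. We get
$$-\la G(u_n)v_n,w\ra\le Ak_n\big[\Omega(|w|)+h\big],\qquad\la G(u_m)v_m,w\ra\le Ak_m\big[\Omega(|w|)+h\big].$$
By (i), replacing $G(u_m)$ by $G(u_n)$ in the second inequality costs at most $A\Omega(|w|)$. By (i), (iii), \eqref{mod} and $|f|\le K$,
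\begin{align*}
\la G(u_n)\big(f(t,\bar u_n)-f(t,\bar u_m)\big),w\ra&\le k\,\Omega(|\bar u_n-\bar u_m|)+A\omega(h)|w|+Ah\\
&\le Ak\big[\Omega(|w|)+h\big].
\end{align*}
Add the three inequalities and use $h\le\Omega(\sqrt h)/\omega(1)$. Almost everywhere on $J_0$,
$$\la G(u_n)\dot w,w\ra\le A(k+k_n+k_m)\,\Omega\big(\max(\sqrt h,|w|)\big).$$
Since $u_n$ is $6K$-Lipschitz, $\Gamma=G(u_n)$ satisfies the hypotheses of Lemma \ref{lem:comp} with $L$ independent of $n$ and $m$. As $w(t_0)=0$, we conclude that
$$\JJ\big(\sqrt h,\|u_n-u_m\|_\infty\big)\le A.$$
For each $r>0$, the Osgood condition gives $\JJ(\sqrt h,r)\to\infty$ as $h\to0$. So $(u_n)$ is a Cauchy sequence. It converges uniformly on $J_0$ to a Lipschitz curve $u$ in $B_{R/4}$ with $u(t_0)=p$.

\step{Fifth}{The limit is a solution}
By \eqref{loc2}, $\dist(\bar u_n(t),S(t))\le2Kh$, so $u(t)\in S(t)$ for all $t\in J_0$. By dominated convergence, $f(\cdot,\bar u_n)\to f(\cdot,u)$ in $L^2(J_0,H)$. The derivatives $\dot u_n$ are bounded, so they converge weakly to $\dot u$. Hence $v_n$ converges weakly to $v:=f(\cdot,u)-\dot u$.

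Let $s$ be an interior point of $J_0$ which is a Lebesgue point of both $v$ and $k$. Let $c\in S(s)\cap B_{R/2}$. Integrate \eqref{dvi} over $[s,s+\eps]$ and let $n\to\infty$:
$$\int_s^{s+\eps}\la G(u)v,c-u\ra\,dt\le4A\int_s^{s+\eps}k\,\big[\Omega(|c-u|)+\eps\big]\,dt.$$
Dividing by $\eps$ and letting $\eps\to0$ gives
$$\la G(u(s))v(s),c-u(s)\ra\le4Ak(s)\,\Omega(|c-u(s)|).$$
This holds for all $c\in C(s)$ near $u(s)$, and $\Omega(r)=o(r)$. Thus $v(s)\in\NN(C(s),u(s))$, and $u$ is a solution on $J_0$.

\step{Sixth}{Uniqueness}
By Lemma \ref{lem:speed} and Assumption \ref{ass:glob}, every solution satisfies
\begin{equation}\label{apriori}
|f(t,x)-\dot x|_x\le2\varrho(x),\qquad|\dot x|_x\le3\varrho(x)\quad\text{a.e.}
\end{equation}
In the setting of the first step, let $x,y$ be solutions on $[a,b]\subset J$ with values in the interior of $B_R$. By \eqref{apriori} they are $A$-Lipschitz, and the vectors $v_x=f(t,x)-\dot x$ and $v_y=f(t,y)-\dot y$ are bounded by $A$. By Corollary \ref{cor:dense}, inequality (ii) holds for $G(x)v_x$ and for $G(y)v_y$. With $w=x-y$, conditions (i)--(iii) give
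\begin{align*}
\la G(x)\dot w,w\ra={}&\la G(x)(f(t,x)-f(t,y)),w\ra+\la G(x)v_x,y-x\ra\\
&+\la G(y)v_y,x-y\ra+\la(G(x)-G(y))v_y,w\ra\ \le\ Ak\,\Omega(|w|).
\end{align*}
By Lemma \ref{lem:comp},
\begin{equation}\label{locstab}
\JJ\big(\eps,\max_{[a,b]}|w|\big)\le A\qquad\text{whenever }\eps>0\text{ and }\eps\ge|w(a)|.
\end{equation}
If $w(a)=0$, letting $\eps\to0$ gives $w=0$. Now let two solutions start from $x_0$, and localize at the last time up to which they agree. The above shows that they agree wherever both are defined.

\step{Seventh}{Global existence and stability}
By the previous steps there is a solution on $[0,t^*)$ with $t^*\in(0,T]$ maximal. By \eqref{apriori} and Gronwall's lemma, $\varrho(x(t))\le\varrho(x_0)e^{3t}$. This gives \eqref{speed}, so $x$ is Lipschitz. As $M$ is complete, $x(t)$ has a limit $x(t^*)$. This limit lies in $C(t^*)$, because $d(x(t),C(t^*))\to0$. If $t^*<T$, the local construction at $(t^*,x(t^*))$ would extend the solution. Hence $t^*=T$.

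By compactness there is a subdivision $0=s_0<\dots<s_N=T$ such that each $[s_j,s_{j+1}]$ lies in the interval $J$ of a localization of radius $R_j$, with $x([s_j,s_{j+1}])\subset B_{R_j/2}$. Let $r_0=\min_jR_j/8$. Let $y$ be a solution with $y(0)\ne x_0$, and set $D(t)=\max_{[0,t]}d(x,y)$.

Suppose that $t\in[s_j,s_{j+1}]$ and $D(t)\le r_0$. Then $y$ stays in the interior of $B_{R_j}$ on $[s_j,t]$. If $D(t)>4D(s_j)$, then \eqref{loc1} and \eqref{locstab} give $\JJ(2D(s_j),D(t)/2)\le A$. In all cases \eqref{mod} yields $\JJ(D(s_j),D(t))\le\Lambda_j$, with $\Lambda_j$ independent of $y$ and $t$. So $\JJ(D(0),D(t))\le\Lambda:=\sum_j\Lambda_j$ as long as $D(t)\le r_0$. Choose $\delta$ with $\JJ(\delta,r_0)>\Lambda$. If $D(0)\le\delta$, the continuous function $D$ never reaches $r_0$, and \eqref{stab} follows.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $M$ be smooth and complete, and let Assumption \ref{ass:glob} hold. Suppose that each point of the graph of $C$ has a neighbourhood $J\times U$ and an $\eta>0$ such that, for $t\in J$, the set $C(t)$ is $\eta$-prox-regular in $U$ and $f(t,\cdot)$ is Lipschitz in a fixed smooth chart on $U$, with a constant integrable in $t$. Then the conclusions of Theorem \ref{thm:main} hold with $\omega(r)=r$.
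\end{cor}

\begin{proof}
On a smaller chart, (i) and (iii) are clear, and (ii) is Proposition \ref{prop:prox}.
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 1.1]{BV} imply those of Corollary \ref{cor:smooth} with $\beta$ constant. For $f$, this is because parallel transport along a short geodesic from $x$ to $y$ is $\mathrm{Id}+O(|x-y|)$ in a chart. By Proposition \ref{prop:prox}, $\NN$ is then the proximal normal cone used in \cite{BV}. By \eqref{speed} the solution belongs to $W^{1,\infty}(I,M)$.
\end{rem}

\section{Moving sets with jumps}\label{sec:jump}

In this section $M$ is smooth and complete, and $\mu$ is a finite positive Borel measure on $I$ with $\mu(\{0\})=0$.

\begin{ass}\label{ass:jump}
(a) The sets $C(t)$ are nonempty and closed, and $d(x,C(t))\le\mu((s,t])$ for $s\le t$ and $x\in C(s)$.

(b) For every bounded $\BB\subset M$ there is $\eta_\BB>0$ such that each $C(t)$ is $(\mu(\{t\})+\eta_\BB)$-prox-regular in $\BB$.

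(c) The field $f$ satisfies Assumption \ref{ass:glob}(b). For some Osgood modulus, each point of $M$ has a smooth chart in which Assumption \ref{ass:loc}(iii) holds with $J=I$ and $k\beta\in L^1(I)$.
\end{ass}

Let $\nu=\mu+\beta\,dt$ and $\sigma(t)=\nu((0,t])$. Let $q$ be a Borel density of $dt$ with respect to $\nu$, chosen so that $0\le q\beta\le1$. It vanishes at the atoms of $\mu$, and $\nu$-almost everywhere on any Lebesgue null Borel set.

\begin{df}
A \emph{BV solution} of \eqref{SP} is a map $x:I\to M$ with $x(0)=x_0$ and $x(t)\in C(t)$ for all $t$, such that:
\begin{itemize}
\item for some $0\le m\in L^1(\nu)$, we have $d(x(s),x(t))\le\int_{(s,t]}m\,d\nu$ whenever $s\le t$;
\item at each atom $t$ of $\mu$, $x(t)$ is a nearest point of $x(t^-)$ in $C(t)$;
\item at $\nu$-almost every other $t$, the limit $\frac{dx}{d\nu}(t)=\lim_{s\to t}\frac{x(s)-x(t)}{\sigma(s)-\sigma(t)}$ exists in a chart, and
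$$\frac{dx}{d\nu}(t)+\NN(C(t),x(t))\ni q(t)f(t,x(t)).$$
\end{itemize}
\end{df}

\begin{thm}\label{thm:jump}
Under Assumption \ref{ass:jump}, problem \eqref{SP} has a unique BV solution for every $x_0\in C(0)$.
\end{thm}

We reparametrize time and fill in the jumps, following the method used by Recupero in Hilbert spaces \cite{Rec}. Lemma \ref{lem:geod} makes this possible without curvature bounds.

\begin{proof}
\step{First}{A continuous problem}
For $\tau\in[0,\sigma(T)]$ let $\theta(\tau)=\min\{t:\sigma(t)\ge\tau\}$. The map $\theta$ sends Lebesgue measure to $\nu$, and equals $t$ on $[\sigma(t^-),\sigma(t)]$. Set
$$\tilde C(\tau):=C(\theta(\tau))^{\,\sigma(\theta(\tau))-\tau},\qquad\tilde f(\tau,x):=q(\theta(\tau))\,f(\theta(\tau),x).$$
Then $\tilde C(\sigma(t))=C(t)$. If $\tau\le\tau'$ and $x\in\tilde C(\tau)$, then (a) gives $d(x,C(\theta(\tau')))\le\sigma(\theta(\tau'))-\tau$. By \eqref{enl},
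\begin{equation}\label{onelip}
d(x,\tilde C(\tau'))\le\tau'-\tau.
\end{equation}
Let $\BB$ be bounded and let $\BB'$ be its closed $\mu(I)$-neighbourhood. We have $0\le\sigma(\theta(\tau))-\tau\le\mu(\{\theta(\tau)\})$. So Corollary \ref{cor:enl} and (b) show that each $\tilde C(\tau)$ is $\eta_{\BB'}$-prox-regular in $\BB$, and Proposition \ref{prop:prox} gives (ii).

The field $\tilde f$ satisfies Assumption \ref{ass:glob}(b) with $1$ in place of $\beta$. It satisfies (iii) with the coefficient $(qk\beta)\circ\theta$, whose integral is $\int_Ik\beta\,dt$. Hence Theorem \ref{thm:main} applies to $(\tilde C,\tilde f)$ on every subinterval, and the solutions are Lipschitz.

\step{Second}{Crossing a jump}
Let $t$ be an atom, and let $z\in M$ satisfy $r:=d(z,C(t))\le\mu(\{t\})$. Let $y$ be the solution for $(\tilde C,\tilde f)$ on $[\sigma(t^-),\sigma(t)]$ which starts from $z$. We claim that $y$ is $1$-Lipschitz, and that its end point $p$ is the only nearest point of $z$ in $C(t)$.

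On this interval $\tilde f=0$, so the Lipschitz bound follows from \eqref{onelip} and Lemma \ref{lem:speed}. By uniqueness, $y=z$ up to time $\sigma(t)-r$. Hence $d(z,p)\le r$, and $p$ is a nearest point. If $r=0$ it is the only one.

If $r>0$, the last part of $y$ is a minimizing curve. So $z=\gamma(r)$ for a geodesic $\gamma(s)=\exp_p(sv)$ with unit speed, and $\ell_{C(t)}(p,v)\ge r$. By (b), $\ell_{C(t)}(p,v)>r$. Let $p'$ be any nearest point of $z$ in $C(t)$. For $s\ge r$ close to $r$,
$$s=d(\gamma(s),C(t))\le d(\gamma(s),p')\le(s-r)+r.$$
Lemma \ref{lem:geod} with $S=\{p'\}$ gives $p'=\gamma(0)=p$.

\step{Third}{Conclusion}
Let $y$ be the solution for $(\tilde C,\tilde f)$ on $[0,\sigma(T)]$ starting from $x_0$, and let $x=y\circ\sigma$. The first condition of the definition holds with $m$ constant. The second follows from the previous step. If $t$ is not an atom and $y$ is differentiable at $\sigma(t)$, then
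\begin{equation}\label{chain}
\frac{dx}{d\nu}(t)=\dot y(\sigma(t)).
\end{equation}
Since $\theta$ sends Lebesgue measure to $\nu$, the third condition follows.

Conversely, let $x$ be a BV solution. Its left limits exist by completeness, and $d(x(t^-),C(t))\le\mu(\{t\})$ by (a). Set $y(\sigma(t))=x(t)$. For each atom $t$, define $y$ on $[\sigma(t^-),\sigma(t)]$ as the solution starting from $x(t^-)$. By the second step these definitions agree at $\sigma(t)$.

Let $\tau\le\tau'$. If $t=\theta(\tau)$ is less than $t'=\theta(\tau')$, the triangle inequality through $x(t)$ and $x(t'^-)$ gives
$$d(y(\tau),y(\tau'))\le\int_\tau^{\tau'}(1+m\circ\theta).$$
If $t=t'$, the same bound follows from the second step. So $y$ is absolutely continuous. By \eqref{chain} it solves the problem for $(\tilde C,\tilde f)$. Theorem \ref{thm:main} then determines $y$, and hence $x$.
\end{proof}

\section{Optimality of the Osgood condition}\label{sec:opt}

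In this section $\omega$ is a modulus with $\int_0^1dr/\omega(r)<\infty$. A map $V$ is \emph{$\omega$-continuous} if $|V(z)-V(z')|\le A\omega(|z-z'|)$ for some $A$ and all $z,z'$.

We first build an energy which has no critical point and whose only almost critical level is its infimum. Let $Y=L^2(0,1)$ and
$$E_0(w):=\frac12\int_0^1\lambda\Big(w(\lambda)-\frac12\Big)^2d\lambda+\frac14\big(|w|^2-1\big)^2.$$
Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,4]$ and to $0$ on $[9,\infty)$. Set
$$P(w):=\vartheta(|w|^2)\Big(25+\tfrac12|w|^2-E_0(w)\Big),\qquad E(w):=25+\tfrac12|w|^2-P(w).$$
The function $P$ is smooth, vanishes for $|w|\ge3$, and has bounded derivatives of each order. We have $E_0>0$ everywhere, since the constant function $\frac12$ does not have norm $1$. Hence $E>0$ everywhere.

\begin{lem}\label{lem:PS}
If $\nabla E(w_n)\to0$, then $E(w_n)\to0$.
\end{lem}

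\begin{proof}
We have $\nabla E_0(w)(\lambda)=\lambda(w(\lambda)-\frac12)+(|w|^2-1)w(\lambda)$. For $|w|\ge2$ this gives $\la\nabla E_0(w),w\ra\ge3|w|^2-\frac12|w|\ge|w|^2$. Also $E_0<25$ for $|w|\le3$. So for $|w|\ge2$,
$$\la\nabla E(w),w\ra=\vartheta\la\nabla E_0(w),w\ra+(1-\vartheta)|w|^2-2\vartheta'|w|^2\big(25+\tfrac12|w|^2-E_0\big)\ge|w|^2.$$
Therefore $|w_n|<2$ for large $n$, and there $E=E_0$.

It suffices to consider a subsequence along which $w_n$ converges weakly to some $w$ and $1-|w_n|^2\to\kappa\le1$. Then
\begin{equation}\label{PS}
(\lambda-\kappa)w_n\longrightarrow\lambda/2\quad\text{in norm},
\end{equation}
so $w(\lambda)=\lambda/(2(\lambda-\kappa))$. If $0<\kappa\le1$, this function is not in $L^2(0,1)$. If $\kappa<0$, then \eqref{PS} shows that $w_n\to w$ in norm. As $0\le w\le\frac12$, we get $\kappa=1-|w|^2\ge\frac34$, which is absurd. Thus $\kappa=0$. Now $|w_n|\to1$ and $\lambda(w_n-\frac12)\to0$ in norm, so $E_0(w_n)\to0$.
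\end{proof}

\begin{lem}\label{lem:ancient}
There is no bounded $C^1$ curve $w:(-\infty,\tau_0]\to Y$ such that $|\dot w+\nabla E(w)|\le Ae^\tau$ for some constant $A$.
\end{lem}

\begin{proof}
Along such a curve, $E(w)$ is positive and bounded, and
\begin{equation}\label{energy}
\frac d{d\tau}E(w)\le-\frac12|\nabla E(w)|^2+\frac12A^2e^{2\tau}.
\end{equation}
So $\nabla E(w)$ is square integrable, and $\nabla E(w(\tau_n))\to0$ for some sequence $\tau_n\to-\infty$. By Lemma \ref{lem:PS}, $E(w(\tau_n))\to0$. Integrating \eqref{energy} from $\tau_n$ to $\tau$ and letting $n\to\infty$ gives
$$\int_{-\infty}^\tau|\nabla E(w)|^2\le A^2e^{2\tau}.$$
By the Cauchy--Schwarz inequality on intervals of length $1$, $\nabla E(w)$ is integrable, and hence so is $\dot w$. So $w$ has a limit in norm at $-\infty$, and $E$ vanishes at this limit. This contradicts $E>0$.
\end{proof}

\begin{prop}\label{prop:grad}
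On $Z=\R\times Y$ there is a Lipschitz $C^1$ function $\psi$, with $\psi(0)=0$ and $\nabla\psi$ $\omega$-continuous, such that the problem $\dot z=\nabla\psi(z)$, $z(0)=0$, has no solution on any interval $[0,T]$ with $T>0$.
\end{prop}

\begin{proof}
\step{First}{A smooth modulus}
The modulus $\omega_1(r)=\min(\omega(r),\sqrt r)$ is not Osgood. Let $\bar\omega(r)=\int\omega_1(\lambda r)\phi(\lambda)\,d\lambda$, where $\phi$ is a smooth probability density with compact support in $(\frac12,1)$. Then $\bar\omega$ is a modulus and $\omega_1/2\le\bar\omega\le\omega_1$. The formula $\bar\omega(r)=r^{-1}\int\omega_1(s)\phi(s/r)\,ds$ shows that $\bar\omega$ is smooth on $(0,\infty)$, with $|\bar\omega^{(j)}(r)|\le Ar^{-j}\bar\omega(r)$ for $j=1,2$.

Define $\rho(s)$ by $\int_0^{\rho(s)}dr/\bar\omega(r)=s$ for $s>0$, and $\rho(s)=0$ for $s\le0$. Then $\rho'=\bar\omega(\rho)$. We only use values of $s$ with $\rho(s)\le1$. For those, $0\le\rho'\le1$, and $|\rho''|\le A\bar\omega(\rho)^2/\rho\le A$ if $s>0$.

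\step{Second}{Definition and regularity of $\psi$}
For $(s,y)\in Z$, write $\rho=\rho(s)$ and set
$$F(s,y):=\rho\,\bar\omega(\rho)\,P(y/\rho)\quad\text{if }s>0,\qquad F(s,y):=0\quad\text{if }s\le0.$$
Since $P(y/r)=0$ for $|y|\ge3r$, the derivatives of order $j\le2$ of $(r,y)\mapsto r\bar\omega(r)P(y/r)$ are bounded by $Ar^{1-j}\bar\omega(r)$. By the chain rule, for $0<\rho\le1$,
\begin{equation}\label{F}
|F|\le A\rho\,\bar\omega(\rho),\quad|\nabla F|\le A\bar\omega(\rho),\quad|\partial_sF|\le A\bar\omega(\rho)^2\le A\rho,\quad\|D^2F\|\le A\frac{\bar\omega(\rho)}\rho.
\end{equation}
In particular $F$ is $C^1$ across $s=0$.

Take two points of $\{\rho\le1\}$ at distance $\delta$, with first coordinates $s'\le s$. If $\rho(s)\le2\delta$, then $|\nabla F|\le A\bar\omega(2\delta)$ at both points. Otherwise $\rho\ge\delta$ on the segment which joins them, so $\|D^2F\|\le A\bar\omega(\delta)/\delta$ on it. In both cases the two gradients differ by at most $A\omega(\delta)$.

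Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $s_0>0$ set
$$\psi(s,y):=s+\chi(s/s_0)F(s,y).$$
The functions $F$, $\nabla F$, $\chi$ and $\chi'$ are bounded and $\omega$-continuous on $\{s\le2s_0\}$, so $\nabla\psi$ is $\omega$-continuous on $Z$. By \eqref{F} and $\rho(2s_0)\le2s_0$, we have $|\nabla\psi-(1,0)|\le A\bar\omega(2s_0)$ with $A$ independent of $s_0$. Fix $s_0$ so that this is at most $\frac12$.

\step{Third}{There is no solution}
Suppose that $(s(t),y(t))$ is a solution starting from $0$. Then $\frac12\le\dot s\le\frac32$, so $y$ is a $C^1$ function of $s$. For small $s>0$,
$$\frac{dy}{ds}=\rho'(s)\,\frac{\nabla P(y/\rho)}{1+\partial_sF}.$$
Hence $|dy/ds|\le A\rho'$ and $|y|\le A\rho$. So $w:=y/\rho$ is bounded. The variable $\tau=\log\rho(s)$ runs over a neighbourhood of $-\infty$, and by \eqref{F},
$$\frac{dw}{d\tau}=\frac{\nabla P(w)}{1+\partial_sF}-w=-\nabla E(w)+O(e^\tau).$$
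This contradicts Lemma \ref{lem:ancient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For non-existence, take $Z$ and $\psi$ from Proposition \ref{prop:grad}. For non-uniqueness, take $Z=\R$ and $\psi(z)=\int_0^{|z|}\min(\omega(r),1)\,dr$. The space $H=\R\times Z$ is isometric to $\ell^2$ in the first case and to $\R^2$ in the second. Give it the flat metric, and let $f=0$, $x_0=0$ and
$$C(t):=\{(a,z):\ a+\psi(z)\ge t\}=C(0)+t(1,0).$$
The normal cone is $-\R_+(1,\nabla\psi(z))$ on the boundary and $\{0\}$ inside. Since $\nabla\psi$ is $\omega$-continuous, Taylor's formula gives (ii) with $k$ constant. The other conditions of Assumptions \ref{ass:M}, \ref{ass:glob} and \ref{ass:loc} clearly hold, with $\beta=1$.

Let $(a(t),z(t))$ be a solution. The function $a+\psi(z)-t$ is nonnegative and vanishes at $t=0$. Its derivative is $-1$ almost everywhere on the set where it is positive, so it vanishes identically. This determines the normal multiplier, and the solutions of \eqref{SP} are exactly the curves with
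\begin{equation}\label{reduced}
a=t-\psi(z),\qquad\dot z=\frac{\nabla\psi(z)}{1+|\nabla\psi(z)|^2},\qquad z(0)=0.
\end{equation}
In the first case, a bi-Lipschitz change of time would turn a solution of \eqref{reduced} into a solution of $\dot z=\nabla\psi(z)$. So there is none. In the second case, the right side of the differential equation in \eqref{reduced} vanishes at $0$ and is comparable to $\min(\omega(z),1)$ for $z>0$. As $1/\omega$ is integrable at $0$, a solution can leave $z=0$ at any prescribed time. So there are infinitely many.

Finally, the map $(a,z)\mapsto(a+\psi(z),z)$ is a bi-Lipschitz $C^1$ diffeomorphism of $H$. It sends $C(t)$ to the half-space $\{a\ge t\}$, and the flat metric to the complete, $\omega$-continuous metric $(da-\la\nabla\psi(z),dz\ra)^2+|dz|^2$. Isometries of class $C^1$ preserve solutions, so this gives the examples with half-spaces.
\end{proof}

\begin{rem}
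With the flat metric, $C(t)=H$ and $f(a,z)=(0,\nabla\psi(z))$, the same failures occur through the perturbation alone. So the Osgood condition is needed in each of (i), (ii) and (iii) separately. The integrability of $k$ cannot be dropped either. The sets $C(t)=\{x\in\R^2:\ |x|\ge t\}$ satisfy (ii) with $\omega(r)=r$ and $k(t)=1/(2t)$, and for $f=0$ every ray $x(t)=te$ with $|e|=1$ is a solution.
\end{rem}

\end{document}
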